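\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathscr K}
\newcommand{\U}{\mathscr U}
\newcommand{\Rf}{\mathscr R}
\renewcommand{\L}{\mathscr L}
\newcommand{\PP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bo}{\mathbf o}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Strongly Invertible Legendrian Unknots, Cables and Algebraic Knots}
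\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify strongly invertible Legendrian knots, up to equivariant Legendrian isotopy, in infinitely many knot types. We first prove an equivariant Eliashberg-Fraser theorem: an unknot is determined by its Thurston-Bennequin number, its rotation number and its winding number around the axis. We then reduce the classification of the sufficiently positive cables of an arbitrary strongly invertible knot to that of the companion. This gives a complete classification for all algebraic knots, including the positive torus knots. These knot types are Legendrian simple, but none of the non-trivial ones is simple equivariantly: already the right-handed trefoil has arbitrarily many inequivalent representatives with the same three invariants.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

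The classification of Legendrian knots began with the theorem of Eliashberg and Fraser on unknots~\cite{EF09} and the work of Etnyre and Honda on torus knots and cables~\cite{EH01,EH05}. Chakraborty, Etnyre and Min~\cite{CEM} later reduced the classification of sufficiently positive cables to that of their companions. Collari and Lisca~\cite{CL} introduced an equivariant version of the theory, with its own Reidemeister moves and stabilizations. Since then Framba~\cite{Fr} has constructed invariants from grid homology, and Torresani~\cite{To} has classified equivariant tight contact structures on the ball and related manifolds, with a view to a future classification of unknots. As far as we know, the equivariant classification has not been carried out in any knot type. The aim of this paper is to do so for unknots, for algebraic knots and, relative to the companion, for sufficiently positive cables.

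We recall the setting. Let $\tau(x,y,z)=(x,-y,-z)$ and $\xi=\ker(dz-y\,dx)$. A knot in $\R^3$ is \emph{strongly invertible} if it is $\tau$-invariant and meets the $x$-axis in exactly two points. Two such knots are \emph{equivalent} if they are isotopic through strongly invertible knots. For Legendrian knots, equivalence also requires the isotopy to be Legendrian. A \emph{representative} of a strongly invertible knot $K$ is a strongly invertible Legendrian knot which is smoothly equivalent to $K$. Besides the classical invariants there is a third elementary one.

\begin{defn}\label{d:w}
Follow either half of a strongly invertible Legendrian knot $\K$ from the left fixed point to the right one. The argument of $y+iz$ changes by a multiple of $\pi$, which we write as $\pi(w(\K)+1)$. We call $w(\K)$ the \emph{winding number}. We compute $\rot(\K)$ with the orientation given by $\del_y$ at the left fixed point.
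\end{defn}

The $S$-stabilizations of~\cite{CL} lower $w$ by one, and the $T$-stabilizations raise it by one. To state our results, call the unit interval $[m,m+1]$, $m\in\Z$, \emph{positive} if $m$ is odd and \emph{negative} if $m$ is even. If each of $A$ and $B$ is an integer or a unit interval, let $d_+(A,B)$ and $d_-(A,B)$ be the numbers of positive and negative unit intervals in the gap between them.

\begin{thm}\label{t:unknot}
Two strongly invertible Legendrian unknots are equivalent if and only if they have the same $\tb$, $\rot$ and $w$. The values which occur are
\[
\tb=-1-n_+-n_-,\qquad \rot=n_+-n_-,\qquad w\in\Z,
\]
where both numbers $n_\pm-d_\pm(0,w)$ are even and non-negative. In particular, there are exactly $\lfloor (n+1)^2/4\rfloor$ classes with $\tb=-n$ for each $n\geq 1$.
\end{thm}

For other knots the answer has a new feature, which is recorded by the following graph.

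\begin{defn}\label{d:graph}
Given $\nu\geq1$ and $\bx=(k_0,k_1,n_+,n_-)\in\Z^4$, define a graph $G_\nu(\bx)\subset\R$ as follows.
\begin{itemize}
\item An integer $m$ is a vertex if both numbers $n_\pm-d_\pm(m,k_0)-d_\pm(m,k_1)$ are even and non-negative.
\item A unit interval $e$ of sign $\ep$ joining two vertices is an edge if $n_\ep\geq \nu+d_\ep(e,k_0)+d_\ep(e,k_1)$.
\end{itemize}
\end{defn}

An \emph{algebraic knot} is the link of an irreducible plane curve singularity, and its \emph{multiplicity} is that of the singularity. For example, the torus knot $T(p,q)$ with $1<p<q$ has multiplicity $p$.

\begin{thm}\label{t:alg}
Let $K$ be a strongly invertible knot whose underlying knot is algebraic, of genus $g$ and multiplicity $\nu$. Up to equivalence, $K$ has a unique representative $\K_0$ with $\tb=2g-1$, and every representative is obtained from $\K_0$ by $S$- and $T$-stabilizations. The equivalence classes with
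\[
\tb=2g-1-n_+-n_-,\qquad \rot=n_+-n_-,\qquad w=w(\K_0)+k
\]
are in bijection with the connected components of $G_\nu(0,k,n_+,n_-)$.
\end{thm}

Algebraic knots are Legendrian simple by~\cite{EF09} and~\cite[Theorem~1.1]{CEM}. Thus, the following phenomenon is invisible once the symmetry is forgotten.

\begin{cor}\label{c:nonsimple}
Let $K$ be a non-trivial knot as in Theorem~\ref{t:alg}, such as the right-handed trefoil.
\begin{enumerate}
\item Fix $k\geq0$. For $0\leq m\leq k$, apply to $\K_0$ exactly $m$ $T$-stabilizations at the left fixed point and $k-m$ at the right one. The resulting $k+1$ knots are Legendrian isotopic and have the same $\tb$, $\rot$ and $w$, but they are pairwise inequivalent.
\item The number of classes with $\tb=2g-1-k$ is $\binom{k+3}{3}$ for $0\leq k<\nu$, and $\binom{\nu+3}{3}-2$ for $k=\nu$.
\end{enumerate}
\end{cor}

Theorem~\ref{t:alg} follows from a result about arbitrary companions. An \emph{equivariant $(p,q)$-cable} of $J$ is a strongly invertible curve of slope $q/p$, with $p\geq 2$, on the boundary of an invariant tubular neighborhood of $J$. Each representative $\L$ of $J$ has a \emph{standard cable}, which is a Legendrian ruling curve on the boundary of its standard neighborhood. Denote by $\overline{\tb}(J)$ the ordinary maximal Thurston-Bennequin number.

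\begin{thm}\label{t:cable}
Let $J$ be any strongly invertible knot and $K$ an equivariant $(p,q)$-cable of $J$ with $q/p>\overline{\tb}(J)+2$. Then:
\begin{enumerate}
\item every representative of $K$ is obtained by stabilizing a standard cable;
\item the standard cable of a stabilization of $\L$ is obtained by stabilizing the standard cable of $\L$;
\item all equivalences between representatives of $K$ are generated by those in (2) and by the universal relations among stabilizations given in Proposition~\ref{p:normal}.
\end{enumerate}
In particular, standard cabling is a bijection between the classes of representatives of $J$ and of $K$ with largest Thurston-Bennequin number.
\end{thm}

Theorem~\ref{t:precise} below is the precise form of this statement.

\begin{rem}
We use the convex surface theory of Giroux and Honda~\cite{Gi91,Ho00}. The general plan for cables comes from~\cite{EH05,CEM}, and the discretization of isotopies is due to Colin~\cite{Co97}. Equivariant convex surfaces appear in~\cite{OS,OO,To}. The symmetry creates two difficulties. Bypasses have to be attached in pairs, and a surface containing an arc of the axis cannot be made convex if it twists the wrong way along that arc. We control this twisting by attaching an integer to each fixed point, and these integers are what the graphs $G_\nu$ keep track of.
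\end{rem}

Here is an outline of the paper. In Section~\ref{s:stab} we find a normal form for stabilizations, and in Section~\ref{s:convex} we set up invariant convex surfaces. Section~\ref{s:unknot} contains the proof of Theorem~\ref{t:unknot}. In Section~\ref{s:tori} we study invariant solid tori, and in Section~\ref{s:cable} we prove Theorem~\ref{t:cable}. Theorem~\ref{t:alg} and Corollary~\ref{c:nonsimple} are proved in Section~\ref{s:alg}. Section~\ref{s:ex} gives examples and a conjecture.

\section{Heights and stabilizations}\label{s:stab}

In this section we refine the winding number to a pair of integers, and use them to describe the relations among stabilizations which hold in every knot type.

We identify $\R^3$ with the complement of a real point in the standard contact sphere $S^3\subset\mathbb C^2$, with $\tau$ acting as complex conjugation. The axis closes up to an oriented Legendrian unknot $F$ with $\tb(F)=-1$. From now on a \emph{knot} is a strongly invertible knot in $S^3$ with an ordering $P_0,P_1$ of its fixed points. In $\R^3$ we let $P_0$ be the left one. The group $SO(2)\subset U(2)$ acts transitively on $F$ by equivariant contactomorphisms, so along any family of knots we can keep the point at infinity on the arc from $P_1$ to $P_0$. Hence the equivalence classes, smooth or Legendrian, are the same in the two settings.

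All isotopies and charts are equivariant unless we call them \emph{ordinary}. Gray's theorem, contact isotopy extension and the usual neighborhood theorems hold equivariantly, by applying their proofs to anti-invariant contact forms (cf.~\cite{OS,To}).

\begin{lem}\label{l:dilation}
An equivariant contactomorphism of $S^3$ preserving the orientation of $F$ takes each Legendrian knot to an equivalent one. The germ of a Darboux chart at a point of $F$, preserving the orientation of $F$, is unique up to $\tau$ and ambient contact isotopy.
\end{lem}

\begin{proof}
After composing with rotations and $x$-translations we have a contactomorphism $f$ of $\R^3$, or a germ of one, fixing the origin. Let $\delta_s(x,y,z)=(sx,sy,s^2z)$. The family $\delta_s^{-1}f\delta_s$ extends smoothly to $s=0$, as in~\cite[\S2.6]{Ge08}. The limit is a contactomorphism commuting with $\tau$ and all $\delta_s$, so it has the form $(ax,by,abz)$ with $a>0$. It is joined to the identity or to $\tau$ by maps of the same form.
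\end{proof}

Let $E$ be the $(-1)$-eigenbundle of $d\tau$ along $F$. We measure angles in $E$ from the oriented line $\xi\cap E$, which in $\R^3$ means from $\del_y$ towards $\del_z$. At its fixed points every knot is tangent to $E$, and a Legendrian knot is tangent to $\xi\cap E$. Thus, during a smooth isotopy between Legendrian knots $\K$ and $\K'$, the tangent line at $P_i$ makes an integer number $r_i$ of half-turns.

\begin{lem}\label{l:turns}
\begin{enumerate}
\item We have $r_1-r_0=w(\K')-w(\K)$.
\item Let $Y$ be an invariant tubular neighborhood of a knot, or a collar of its boundary. For a loop of knots in $Y$ which are homologically non-trivial in $Y$, we have $r_0=r_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), move the isotopy into $\R^3$. The change of $\arg(y+iz)$ along a half of the knot varies continuously, and its limits at the two ends follow the tangent lines.

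For (2), lift the knot to a line in the universal cover of $Y$. This line passes through a lift of $P_i$, and meets the fixed arc containing that lift nowhere else. In linear coordinates transverse to the arc, the argument is continuous along the forward half-line. At one end it tends to the tangent direction, and at the other to a direction determined by the homology class. Once a real lift of the latter is chosen, the tangent direction acquires a real lift depending continuously on the knot.
\end{proof}

A \emph{reference} for a smooth equivalence class is an oriented representative $\Rf$ whose tangent vectors at both fixed points have angle $0$. Any representative with even winding number can be oriented in this way, so references exist.

\begin{defn}
Fix a reference $\Rf$. A \emph{graded knot} is a representative $\K$ together with integers $k_0,k_1$, called its \emph{heights}, such that $k_1-k_0=w(\K)-w(\Rf)$. We orient it so that the tangent vector at $P_i$ has angle $\pi k_i$. Its \emph{data} are $\phi(\K)=(k_0,k_1,n_+,n_-)$, where
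\[
\tb(\K)=\tb(\Rf)-n_+-n_-,\qquad \rot(\K)=\rot(\Rf)+n_+-n_-.
\]
We regard two graded knots as equal if they are equivalent and have the same heights.
\end{defn}

The equivalence classes of the introduction correspond to graded knots with $k_0=0$. By Lemma~\ref{l:turns}(1), a smooth isotopy \emph{carries} gradings to gradings, by adding $r_i$ to $k_i$. Since we can rotate $S^3$ smoothly about $F$, every grading is carried from the grading $(0,0)$ of $\Rf$ by some isotopy. We write $\Rf^m$ for the reference with heights $(m,m)$.

A fixed point appears in a generic front as a cusp, which can be made to point either way by a $CR$-move of~\cite{CL}. Replace this cusp symmetrically with three horizontal cusps, keeping $z$ strictly monotone along the front. By~\cite[Definition~4.2 and Proposition~4.5]{CL}, the two directions of the cusp give the $S$- and the $T$-stabilization at the fixed point, and these are well defined on equivalence classes. By Lemma~\ref{l:dilation} they may be performed in any Darboux chart.

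We grade the result by keeping the height of the other fixed point. Inspecting $\arg(y+iz)$ shows that the height goes up by one if the cusp points left, and down by one if it points right. The two additional cusps are traversed in the same vertical direction as the original one. This direction is upwards exactly for left-pointing cusps of even height and right-pointing cusps of odd height. Therefore \emph{a stabilization moves one height across a unit interval, and if the interval has sign $\ep$ it raises $n_\ep$ by one and preserves $n_{-\ep}$.}

For quadruples $\bx=(k_0,k_1,n_+,n_-)$ and $\bx'=(k_0',k_1',n_+',n_-')$ we write $\bx\to\bx'$ if both numbers
\begin{equation}\label{e:order}
n'_\pm-n_\pm-d_\pm(k_0,k_0')-d_\pm(k_1,k_1')
\end{equation}
are even and non-negative. This relation is transitive. Below, \emph{a stabilization of $\K$} means the result of any finite, possibly empty, sequence of stabilizations.

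\begin{prop}\label{p:normal}
If $\K'$ is a stabilization of $\K$, then $\phi(\K)\to\phi(\K')$. Conversely, if $\phi(\K)\to\bx$ there is exactly one stabilization $\K[\bx]$ of $\K$ with data $\bx$.
\end{prop}

\begin{proof}
Stabilizations at different fixed points commute, so a sequence of them is a pair of walks in $\Z$. Crossing an interval of sign $\ep$ and returning immediately replaces a cusp with five cusps along which $z$ is monotone. This amounts to adding a symmetric pair of zig-zags of sign $\ep$. Such a pair slides along the two halves of the knot, so the operation depends only on $\ep$ and commutes with all stabilizations. After removing all the backtracks we are left with two monotone walks and some pairs of zig-zags. The numbers of positive and negative pairs are the halves of~\eqref{e:order}. They can be prescribed freely, because every integer is adjacent to intervals of both signs.
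\end{proof}

\begin{cor}\label{c:compare}
Let $\K'$ and $\K''$ be stabilizations of one graded knot. If the numbers~\eqref{e:order} for $\bx=\phi(\K')$ and $\bx'=\phi(\K'')$ are non-negative, then $\K''$ is a stabilization of $\K'$.
\end{cor}

\begin{proof}
The numbers are even because $d_\pm$ is additive modulo $2$. By uniqueness, $\K'[\bx']=\K''$.
\end{proof}

Put $\bo_m=(m,m,0,0)$, so that $m$ is a vertex of $G_\nu(\bx)$ exactly when $\bo_m\to\bx$. For a unit interval $e$ of sign $\ep$, let $Y_\nu(e)$ consist of the two quadruples with
\[
k_0,k_1\in\del e,\qquad k_1-k_0\equiv\nu \pmod 2,\qquad n_\ep=\nu,\qquad n_{-\ep}=0.
\]

\begin{lem}\label{l:edge}
The interval $e$ is an edge of $G_\nu(\bx)$ if and only if $\by\to\bx$ for some $\by\in Y_\nu(e)$.
\end{lem}

\begin{proof}
We have $\bo_m\to\by$ for all $m\in\del e$ and $\by\in Y_\nu(e)$. So if $\by\to\bx$, both ends of $e$ are vertices, and the inequality of Definition~\ref{d:graph} clearly holds.

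Conversely, let $e$ be an edge, and let $e_i$ be the end of $e$ closest to the height $k_i$ of $\bx$. The number $n_\ep-\nu-d_\ep(e,k_0)-d_\ep(e,k_1)$ is non-negative, and by the vertex condition it is congruent to $e_1-e_0-\nu$ modulo $2$. If it is even, take $\by$ with heights $(e_0,e_1)$. If it is odd, replace $e_1$ with the other end of $e$. In both cases the condition for the sign $-\ep$ is part of the vertex condition.
\end{proof}

\section{Invariant convex surfaces}\label{s:convex}

In this section we prove the equivariant statements about convex surfaces that we need. We take for granted the following ordinary facts about convex surfaces in $S^3$, from~\cite{Gi91,Ho00,EH01}. The dividing set is denoted by $\Gamma$.
\begin{itemize}
\item[(F1)] On a sphere $\Gamma$ is connected, and on other surfaces it has no contractible closed components. A Legendrian curve $C$ on the surface has twisting $-\frac12|C\cap\Gamma|$ relative to it.
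\item[(F2)] A union of disjoint closed curves, each transverse to $\Gamma$ and meeting it, is tangent to some characteristic foliation divided by $\Gamma$.
\item[(F3)] If a Legendrian curve meets $\Gamma$ more than twice and cobounds a bigon with it, pushing it across the bigon is an ordinary destabilization, supported near the bigon.
\item[(F4)] If a convex annulus joins Legendrian curves of different negative twisting on two convex tori, it contains a bypass along the curve with more negative twisting. Attaching the bypass changes $\Gamma$ only near the attaching arc, where three parallel strands are replaced with one strand and two caps.
\item[(F5)] Let $V$ be a solid torus with convex boundary of slope $s$, in Seifert coordinates. Then $s\neq\infty$, every convex torus in $V$ parallel to $\del V$ has slope at most $s$, and $V$ has a Legendrian core with $\tb=\lfloor s\rfloor$.
\end{itemize}

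Let $\Sigma$ be a compact, connected, invariant convex surface with Legendrian or empty boundary. Set $\sigma=1$ if $\tau$ preserves its sides and $\sigma=-1$ otherwise. By averaging we find a transverse contact vector field $X$ with $\tau_*X=\sigma X$. Cutting off $X$ gives arbitrarily thin neighborhoods $\Sigma\times\R$ in which
\[
\xi=\ker(\beta+u\,dt),\qquad \tau(P,t)=(\tau P,\sigma t),\qquad \tau^*\beta=-\beta,\qquad \tau^*u=-\sigma u,
\]
and $\Gamma=\{u=0\}$. If $\sigma=1$, all the fixed points of $\Sigma$ lie on $\Gamma$.

Let $\mathcal B$ be the set of anti-invariant $1$-forms $\beta'$ which vanish on $\del\Sigma$ and for which $\beta'+u\,dt$ is a positive contact form. The contact condition is linear in $\beta'$, so $\mathcal B$ is convex. Gray's argument turns a path in $\mathcal B$ into an isotopy of $\Sigma\times\R$ commuting with $\del_t$ and preserving $\Gamma\times\R$. If all the forms of the path vanish on a curve $C$, the Gray vector field is tangent to $C\times\{0\}$.

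Let $\Sigma$ be closed, and let $C\subset\Sigma$ be an invariant union of curves as in (F2). A \emph{realization} of $C$ is an invariant Legendrian submanifold of $\Sigma\times\R$ whose projection to $\Sigma$ is an embedding, isotopic to $C$ through curves transverse to $\Gamma$. It lies on an invariant graph over $\Sigma$, with which we may replace $\Sigma$.

\begin{lem}\label{l:realize}
Realizations exist and are unique up to Legendrian isotopy in $\Sigma\times\R$.
\end{lem}

\begin{proof}
By (F2) there is a form $\beta'$ vanishing on $C$ such that $\beta'+u\,dt$ is a positive contact form. Then $\frac12(\beta'-\tau^*\beta')$ belongs to $\mathcal B$ and vanishes on $C$, and Gray's argument gives existence.

Two realizations have the form $f_0(C)$ and $f_1(C)$, for an isotopy $f_s$ commuting with $\del_t$ and preserving $\Gamma\times\R$. Write $f_s^*\xi=\ker(\beta_s+u\,dt)$. Deform $\beta_s$ linearly to $(1-s)\beta_0+s\beta_1$, which vanishes on $C$, and apply Gray's argument with the parameter $s$.
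\end{proof}

The admissible fields $X$ form a convex set, so changing $X$ or its cut-off also changes realizations only by Legendrian isotopy.

\begin{lem}\label{l:position}
Let $\Sigma$ be a compact, orientable, invariant surface. Let $G\subset\Sigma$ be a union of disjoint Legendrian knots and of arcs of $F$ joining their fixed points, with $\del\Sigma\subset G$. Suppose that the components of $\Sigma\setminus G$ are planar and that none is invariant. Suppose also that the number of right-handed half-turns of $\Sigma$ relative to $\xi$ is positive along each knot and non-negative along each arc. Then a $C^0$-small isotopy fixing $G$ makes $\Sigma$ convex, with $\Gamma$ meeting each arc once for every half-turn.
\end{lem}

\begin{proof}
At a vertex of $G$, choose a chart in which the knot is the $y$-axis and arrange that $\Sigma\subset\{z=xy/2\}$. The vertex is then a node of the characteristic foliation, that is, a non-degenerate source or sink. Near a singular point on an edge, choose coordinates in which the edge is the $x$-axis and $\Sigma=\{z=\psi(x)y\}$ to first order. The foliation is directed by $\psi\,\del_x+(1-\psi')y\,\del_y$. So the point is a node exactly when $0<\psi'<1$, which means that $\Sigma$ turns through $\xi$ slowly and to the right.

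By twisting $\Sigma$ equivariantly about the edges we can therefore make all singular points on $G$ nodes, with one exception. An arc with no half-turns carries one saddle, whose separatrices along the arc end at two nodes of the same sign as the saddle.

Now choose one component of $\Sigma\setminus G$ from each pair exchanged by $\tau$. Perturb it away from $G$ to make the singular points and closed leaves non-degenerate and to remove saddle connections, and perturb the other component symmetrically. Since the components are planar, the Poincar\'e-Bendixson theorem shows that the foliation is Morse-Smale. Hence $\Sigma$ is convex~\cite{Gi91,Ho00}. Finally, $\Gamma$ crosses a leaf joining two singular points once if they have opposite signs, and misses it otherwise.
\end{proof}

\begin{rem}\label{r:nodal}
Let $\Sigma$ bound an invariant tubular neighborhood of a knot, and let $\K\subset\Sigma$ be an essential Legendrian knot with negative twisting. A parallel knot passes through the other two fixed points. A $C^0$-small isotopy makes it Legendrian with negative twisting, and then Lemma~\ref{l:position} applies to the union of the two knots.

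Call $\Sigma$ \emph{nodal} if all singular points on $\K$ are nodes. In this case $\K$ has arbitrarily thin \emph{trapped} annular neighborhoods, inside which every point is joined to a node by a leaf. Closed leaves and saddle connections miss a trapped annulus, so $\Sigma$ can be made convex by an isotopy supported off that annulus. Moreover, a convex $\Sigma$ can be made nodal while remaining transverse to $X$: between consecutive points of $\K\cap\Gamma$, let its tangent plane cross $\xi$ once and slowly.
\end{rem}

\begin{lem}\label{l:bigon}
Let $\Sigma$ be an invariant convex sphere or torus transverse to $F$, and $C\subset\Sigma$ a knot transverse to $\Gamma$.
\begin{enumerate}
\item Suppose that $|C\cap\Gamma|>2$ and that $C$ and $\Gamma$ cobound a bigon. Then $C$ is isotopic in $\Sigma$ to a knot $C'$ with $|C'\cap\Gamma|<|C\cap\Gamma|$, such that the realization of $C$ is a stabilization of that of $C'$.
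\item Every stabilization of the realization of $C$ realizes a knot isotopic to $C$ in $\Sigma$.
\end{enumerate}
In both cases the gradings are carried by the isotopy in $\Sigma$.
\end{lem}

\begin{proof}
Take a bigon $D$ whose interior misses $C\cup\Gamma$, and let $c$ be its side on $C$. The corners of $D$ cannot both be fixed, nor be exchanged by $\tau$, since otherwise $C=c\cup\tau c$ would meet $\Gamma$ only twice. So the side on $\Gamma$ is not invariant, and the only possible fixed point of $D$ is one of its corners.

If neither corner is fixed, then $D\cap\tau D=\emptyset$ and we push $C$ across both discs. By (F3) this removes a symmetric pair of zig-zags. Adding such a pair is a stabilization, by the proof of Proposition~\ref{p:normal}.

Suppose that a corner $P$ is fixed. Then $D\cup\tau D$ has an invariant disc neighborhood in which $\Gamma$ is a diameter and $C$ is an arc crossing it three times. Up to isotopy there are two such arcs, according to whether the crossings occur in increasing or decreasing order along $\Gamma$. Define $C'$ by replacing the arc with one which crosses once, and assume that $C'$ is Legendrian on $\Sigma$. Near $P$ write $\beta=f\,dz$ with $z$ anti-invariant, and put $y=-u/f$ and $x=t$. This is a Darboux chart in which $C'$ is the $y$-axis and $\Gamma\times\R=\{y=0\}$. The contactomorphisms
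\[
(x,y,z)\longmapsto\left(x\pm y^2,\;y,\;z\pm\tfrac23y^3\right)
\]
preserve $\del_x$ and $\{y=0\}$, and turn $C'$ into a cusp pointing left or right. Stabilize in either of these charts. Since $z$ is strictly monotone, the new arc projects along $\del_x$ to an embedded arc, which crosses $\Gamma$ exactly at the three cusps. The two signs give the two orders of crossing. Hence one of the two stabilizations of $C'$ at $P$ realizes $C$. The same construction proves (2).

All these isotopies are local, so the claim about gradings follows from Lemma~\ref{l:turns}(1).
\end{proof}

\section{The proof of Theorem~\ref{t:unknot}}\label{s:unknot}

The strongly invertible unknots form a single smooth class~\cite{Ma77}. As reference we take the unknot $\U$ whose front has two cusps and no crossings. It has $(\tb,\rot,w)=(-1,0,0)$.

\begin{lem}\label{l:peak}
Every Legendrian unknot $\K$ with $\tb=-1$ is equivalent to $\U$.
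\end{lem}

\begin{proof}
There is an invariant sphere $\Sigma\supset\K\cup F$, and $\tau$ exchanges the two balls it bounds. Let $t_1\geq t_2$ be its numbers of half-turns along the two arcs of $F\setminus\K$. Since $\tb(F)=-1$ we have $t_1+t_2=2$, so $t_1\geq1$. By Lemma~\ref{l:position}, the disc in $\Sigma$ which is bounded by $\K$ and contains the first arc can be made convex. By (F1) its dividing set is a single arc. This arc is invariant and transverse to $F$, so it contains exactly one fixed point. Hence $t_1=t_2=1$.

Now Lemma~\ref{l:position} applies to the whole of $\Sigma$, and $\Gamma$ is a circle crossing each of the four edges of $\K\cup F$ once. The same holds for a sphere $\Sigma'\supset\U\cup F$. Identify $(\Sigma,\K,\Gamma)$ with $(\Sigma',\U,\Gamma')$ equivariantly, respecting the orientation of $F$ and the order of the fixed points. After rescaling the contact form, and changing the sign of $t$ if necessary, the two contact structures are given by two elements of the same set $\mathcal B$. Both vanish on $\K$. Gray's argument gives a contact embedding of a neighborhood of $\Sigma$ taking $\K$ to $\U$.

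Two tight contact structures on a ball which agree near the boundary are isotopic relative to the boundary~\cite{El92}. So the embedding extends over one of the two balls, and we extend it over the other by symmetry. Lemma~\ref{l:dilation} concludes the proof.
\end{proof}

Let $\K$ be any graded unknot. It lies on an invariant sphere which meets $F$ transversely at $P_0$ and $P_1$ only. Since $\tb(\K)<0$, Lemma~\ref{l:position} makes this sphere convex. Two transverse circles on a sphere which meet always cobound a bigon. By Lemmas~\ref{l:bigon} and~\ref{l:peak}, it follows that $\K$ is a stabilization of some $\U^m$.

If $\tb(\K)=-2$, then $\K$ meets $\Gamma$ in four points, and each of the four arcs of $\K\setminus\Gamma$ is a side of a bigon. So $\K$ destabilizes at both fixed points. If its heights are $k_0,k_1$, it is therefore a stabilization of both $\U^{k_0}$ and $\U^{k_1}$. In other words,
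\[
\U^m[\by]=\U^{m+1}[\by]\qquad\text{for all }\by\in Y_1([m,m+1]).
\]
By Lemma~\ref{l:edge} and Proposition~\ref{p:normal}, $\U^m[\bx]=\U^{m+1}[\bx]$ whenever $[m,m+1]$ is an edge of $G_1(\bx)$.

The graph $G_1(\bx)$ is connected or empty. Indeed, the functions $m\mapsto d_\pm(m,k_0)+d_\pm(m,k_1)$ have constant parity and are first non-increasing and then non-decreasing, so the vertices are consecutive integers. An interval $e$ between two vertices is an edge, by the vertex condition at the end of $e$ farther from $k_0$. Hence a graded unknot is determined by its data.

Both functions attain their minimum at $m=k_0$, so $\bx$ occurs exactly when $\bo_{k_0}\to\bx$. Setting $k_0=0$ gives the stated range. The number of classes with $\tb=-n$ is the coefficient of $t^{n-1}$ in $\frac{1+t}{1-t}(1-t^2)^{-2}$, which is $\lfloor(n+1)^2/4\rfloor$. \qed

\medskip
For later use we note that every graded unknot satisfies
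\begin{equation}\label{e:unknotineq}
n_\pm\geq d_\pm(k_0,k_1).
\end{equation}

\section{Invariant solid tori}\label{s:tori}

In this section we compare ruling curves on concentric solid tori. We fix a knot $J$ with a reference $\Rf$, and we put $\ell=\overline{\tb}(J)+2$.

A Legendrian knot $\L$ has a neighborhood modelled on that of the zero section in $J^1S^1$, with contact form $dz-y\,d\theta$ and $\tau(\theta,y,z)=(-\theta,y,-z)$. Let $N(\L)=\{y^2+z^2\leq\delta^2\}$. Its boundary is convex for the field $y\del_y+z\del_z$, with two dividing curves of slope $\tb(\L)$.

A \emph{graded solid torus} is the image $V$ of $N(\Rf)$ under an ambient isotopy, together with that isotopy. It meets $F$ in two arcs, numbered $0$ and $1$. We label the four fixed points of $\del V$ by $(i,\pm)$, where $i$ is the number of the arc and the sign records whether $F$ enters or leaves $V$. Let $\lambda_0$ and $\mu$ be the Seifert longitude and the meridian.

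A \emph{type} $\gamma$ consists of a primitive class $p\lambda_0+q\mu$, with either $p>0$ and $q\geq p\ell$ or $(p,q)=(0,1)$, and of the ordered pair of labels of the fixed points of a knot on $\del V$ in that class. When $p=1$ we order the labels by $i$. Knots on $\del V$ of the same type are isotopic in $\del V$. Each class has a knot through any prescribed fixed point, and its two fixed points are ends of the same arc exactly when $p$ is even.

We call $V$ \emph{convex} if $\del V$ is. The coherently oriented dividing set then has class $2(a\lambda_0+b\mu)$, and by (F5) we have $a\geq1$ and $b/a<\ell-1$. We call $V$ \emph{standard} if $a=1$. The number
\[
c_\gamma(V)=aq-bp>0
\]
is half the minimal intersection number of $\Gamma$ with the class of $\gamma$. A knot attaining this minimum is \emph{efficient}. Efficient knots of all types exist, by removing bigons as in Lemma~\ref{l:bigon}. We write $\gamma(V)$ for the realization of an efficient knot of type $\gamma$. The statements below hold for every choice of this knot.

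On $\del N(\L)$, efficient longitudes of slope $\tb(\L)+n$, $n\geq1$, are realized by the $1$-jets of small multiples of $\pm\sin n\theta$. Scaling these functions to zero shows that
\begin{equation}\label{e:model}
\text{these longitudes are Legendrian isotopic to $\L$ inside $N(\L)$.}
\end{equation}
The knots $\Rf_\gamma=\gamma(N(\Rf))$ all cross $\Gamma$ in the same direction. By~\eqref{e:model} their tangent vectors at the fixed points have angle $0$, and we take them as references. For a meridian, this reference is $\U$ by Lemma~\ref{l:peak}.

If $p>0$, any Legendrian knot isotopic in $V$ to a knot of type $\gamma$ receives a grading, carried from $\Rf_\gamma$ by the ambient isotopy followed by an isotopy in $V$. Meridians in a collar of $\del V$ are graded likewise. By Lemma~\ref{l:turns}(2) these gradings are well defined. Here and below we enlarge $V$ by a thin collar when necessary.

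An invariant solid torus $V'\subset\operatorname{int}V$ is \emph{concentric} if the region between the boundaries is a thickened torus. A finite group action on $\Sigma\times I$ preserving $\Sigma\times\del I$, where $\Sigma$ is a compact orientable surface other than $S^2$, is conjugate to a product action~\cite[Theorem~8.1]{MS86}. So the region is an equivariant product and $V'$ inherits a grading. For $p>0$ it induces the same gradings on knots as $V$ does.

\begin{lem}\label{l:heights}
Let $V$ be convex.
\begin{enumerate}
\item All the knots $\gamma(V)$ through the fixed point labelled $j$ have the same height $\eta_j(V)$ there.
\item The numbers $n_\pm(\gamma(V))$ are linear functions of $(p,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Project two realizations to $\del V$. Both are tangent to the characteristic foliation at the fixed point. Lift their tangent directions, and that of $\Gamma$, as in the proof of Lemma~\ref{l:turns}(2). Choose the lifts of the directions at infinity so that those of all types lie between that of $\Gamma$ and its translate by $\pi$. In the universal cover an efficient knot crosses the lift of $\Gamma$ through the fixed point only once. So both lifted tangent directions lie strictly between that of $\Gamma$ and its translate by $\pi$, and hence they coincide. The same holds for the two references on $\del N(\Rf)$. The two tangent lines therefore turn by the same amount on the way from the references.

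(2) We have $\tb(\gamma(V))=pq-c_\gamma(V)$, and the term $pq$ cancels against that of $\Rf_\gamma$. The rotation number of ruling curves is also linear, as in~\cite{EH01,EH05}. Indeed, on a torus in standard form the ruling directions of all these slopes give homotopic trivializations of $\xi$, and $\rot$ is the degree of such a trivialization relative to a global one.
\end{proof}

The next lemma is the source of the rigidity in Corollary~\ref{c:nonsimple}.

\begin{lem}\label{l:parallel}
Let $V'\subset V$ be concentric and standard, with the same slope. Then $\gamma(V')=\gamma(V)$ as graded knots, for every type with $p>0$.
\end{lem}

\begin{proof}
Let $B$ be an invariant annulus between $\gamma(V')$ and $\gamma(V)$ in the product region. It contains the two arcs of $F$ corresponding to the labels of $\gamma$. Sliding one knot across $B$ to the other shows that, along the arc labelled $j$, the annulus makes
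\[
t_j=\pm\bigl(\eta_j(V)-\eta_j(V')\bigr)
\]
right-handed half-turns relative to $\xi$. The sign is $+$ if $F$ leaves $V$ at $j$, and $-$ otherwise. By Lemma~\ref{l:heights}, $t_j$ does not depend on $\gamma$.

Suppose that $t_j\geq0$ for both labels of $\gamma$. Then Lemma~\ref{l:position} makes $B$ convex. We claim that all dividing curves run from one boundary component to the other. Otherwise there is a boundary-parallel arc. Since $c_\gamma(V)\geq2$, (F3) gives an ordinary Legendrian curve in the class of $\gamma$ with twisting $1-c_\gamma(V)<0$, in the product region enlarged by collars. This curve lies on an ordinary convex torus parallel to the boundary. By (F5) that torus has the same slope as $V$, which contradicts (F1).

A dividing arc meeting $F$ would be reversed by $\tau$, whereas $\tau$ preserves each component of $\del B$. So $\Gamma$ misses $F$, and both numbers $t_j$ vanish. We may now identify $B$ with $S^1\times[0,1]$ so that $\tau(\theta,s)=(-\theta,s)$ and, after rescaling the contact form, $u=\pm\cos n\theta$. One of the forms $\pm\sin n\theta\,ds$ belongs to $\mathcal B$, and it vanishes on every circle $S^1\times\{s\}$. Gray's argument yields a Legendrian isotopy between the two boundary knots, so $\gamma(V')=\gamma(V)$.

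It remains to show that all four $t_j$ vanish. Efficient meridians of a standard solid torus have $\tb=-1$, so~\eqref{e:unknotineq} gives $\eta_{(i,+)}=\eta_{(i,-)}$ for both $V$ and $V'$. Hence $t_{(i,+)}=-t_{(i,-)}$. For each $i$, choose a label $(i,\pm)$ at which this number is non-negative. A longitude of slope $\ell$ or $\ell+1$ passes through the two chosen points. The argument above, applied to this longitude, shows that both numbers are zero.
\end{proof}

\begin{prop}\label{p:descent}
Let $V'\subset V$ be concentric and convex, with $V'$ standard. Among the standard concentric solid tori between them, let $V_*$ have the largest slope. Then, for every type with $p>0$, both $\gamma(V)$ and $\gamma(V')$ are stabilizations of $\gamma(V_*)$.
\end{prop}

\begin{proof}
Call $W$ \emph{intermediate} if it is a convex concentric solid torus between $V'$ and $V$. Parallel copies of $V'$ and $V$ are intermediate.

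\smallskip
\noindent\textbf{Step 1:} \emph{for intermediate $W$ we have $c_\gamma(W)\geq c_\gamma(V_*)$, with equality only if $W$ is standard of the same slope as $V_*$.}

This is clear if $W$ is standard, so let $a=a(W)\geq2$. Take an invariant annulus between efficient meridians of $W$ and $V'$, and let $B$ and $\tau B$ be the two sides of a thin neighborhood of it. Realize their boundaries and make $B$ convex. By (F4), $B$ contains a bypass along the meridian $m=B\cap\del W$. Attach it together with its disjoint image under $\tau$. This gives an intermediate $W'$ with $a(W')<a$, because the number of dividing strands crossing $m$ drops by two.

Put $c'(W)=a(\ell-1)-b\geq1$, which is half the minimal intersection number of $\Gamma$ with the longitude of slope $\ell-1$. We claim that $c'(W')\leq c'(W)$. It suffices to find an ordinary closed curve in that class which meets $\Gamma$ in $2c'(W)$ points and misses both attaching arcs.

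In the universal cover of $\del W$, number consecutively the strips between the lifts of $\Gamma$. Each lift of $m$ or $\tau m$ crosses each strip once. Along such a lift, the attaching arcs block two consecutive strips out of every $2a\geq4$. The deck transformation given by the longitude shifts the strips by $2c'(W)\geq2$. Start on a lift of $m$ in an unblocked strip $h$. At least one of the strips $h$, $h+1$, $h+2$ is unblocked on the next lift of $\tau m$. Move monotonically to that strip, cross the lift of $\tau m$, and continue monotonically to the translate of the starting point, in the strip $h+2c'(W)$. This path projects to the required curve.

Since
\[
c_\gamma=p\,c'+\bigl(q-p(\ell-1)\bigr)a
\]
and both coefficients are positive, $c_\gamma(W')<c_\gamma(W)$. After finitely many repetitions we reach a standard solid torus, which proves Step 1.

\smallskip
\noindent\textbf{Step 2:} \emph{if $W$ is intermediate and $\del W\cap\del V_*=\emptyset$, then $\gamma(W)$ is a stabilization of $\gamma(V_*)$.}

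We use induction on $c_\gamma(W)$. If $c_\gamma(W)=c_\gamma(V_*)$, apply Step 1 and Lemma~\ref{l:parallel}. Otherwise, take an invariant annulus between the efficient knots of type $\gamma$ on $\del W$ and $\del V_*$, and again let $B$ and $\tau B$ be the sides of a thin neighborhood of it. Realize the two knots together with $\del B\cup\tau(\del B)$, and make $B$ convex. By (F4), $B$ contains a bypass for $\del W$. Attach it together with its image.

We obtain an intermediate $W'$ with $c_\gamma(W')<c_\gamma(W)$, whose boundary misses $\del V_*$. Both attaching arcs miss $\gamma(W)$, so this knot still lies on $\del W'$. By Lemma~\ref{l:bigon} it is a stabilization of a knot $\gamma(W')$, and the inductive hypothesis applies. All the isotopies take place in $V$, so they respect the gradings.
\end{proof}

Every convex $V$ contains a standard concentric solid torus, namely a neighborhood of a Legendrian approximation of its core. Propositions~\ref{p:descent} and~\ref{p:normal}, together with Lemma~\ref{l:heights}, now show that for $p>0$ the graded knot $\gamma(V)$ does not depend on the choice of the efficient knot.

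\begin{rem}
The region between the standard neighborhoods of a knot and of a single stabilization of it is an invariant basic slice. The non-existence statement for such slices in the arXiv version of~\cite{OO} therefore cannot hold in the present generality. We do not use the classification results of that paper.
\end{rem}

\section{The equivariant cabling theorem}\label{s:cable}

In this section we prove Theorem~\ref{t:cable}. Fix a type $\gamma$ with $p\geq2$ and $q>p\ell$, and let $i_0,i_1$ be the numbers of the arcs in its two labels.

Given a graded representative $\L$ of $J$, grade $N(\L)$ by an isotopy which carries $\Rf^0$ to $\L$. The \emph{standard cable} of $\L$ is $\L_\gamma=\gamma(N(\L))$. By Lemma~\ref{l:parallel} it is independent of the neighborhood. By~\eqref{e:model}, $\lambda(N(\L))=\L$ as graded knots for every type $\lambda$ with $p=1$. The meridians of $N(\L)$ have $n_\pm=0$, so Lemma~\ref{l:heights} gives
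\begin{equation}\label{e:cabledata}
\phi(\L_\gamma)=\phi(\L)_\gamma,\qquad\text{where}\quad (k_0,k_1,n_+,n_-)_\gamma=(k_{i_0},k_{i_1},pn_+,pn_-).
\end{equation}
In classical terms, $\tb(\L_\gamma)=pq-q+p\tb(\L)$ and $\rot(\L_\gamma)=p\rot(\L)$.

For a quadruple $\bx$, let $\PP(\bx)$ be the graph whose vertices are the graded representatives $\L$ of $J$ with $\phi(\L)_\gamma\to\bx$. Two vertices are joined if one is a stabilization of the other.

\begin{thm}\label{t:precise}
The map $\L\mapsto\L_\gamma[\bx]$ induces a bijection from the set of components of $\PP(\bx)$ to the set of graded representatives of the cable with data $\bx$.
\end{thm}

We need three lemmas. The first one shows that the map is well defined on components, and that $\PP(\bx)$ is closed under destabilization.

\begin{lem}\label{l:cablestab}
If $\L'$ is a stabilization of $\L$, then $\L'_\gamma$ is a stabilization of $\L_\gamma$.
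\end{lem}

\begin{proof}
Place $N(\L')$ inside $N(\L)$ and apply Proposition~\ref{p:descent}. By (F5) we can take for $V_*$ a parallel copy of $N(\L)$.
\end{proof}

From now on, $\lambda$ is the type of the longitude of slope $\ell$ through the first fixed point of $\gamma$.

\begin{lem}\label{l:key}
For every convex $V$, the knot $\gamma(V)$ is a stabilization of the standard cable $\lambda(V)_\gamma$.
\end{lem}

\begin{proof}
By Proposition~\ref{p:descent} there is a standard $V_*\subset V$ such that $\gamma(V)$ and $\lambda(V)$ are stabilizations of $\gamma(V_*)$ and $\L=\lambda(V_*)$, respectively. Push $\L$ into the interior of $V_*$. It is a core, and $\tb(\L)$ is the slope of $V_*$. So $\gamma(V_*)=\L_\gamma$ by Lemma~\ref{l:parallel}. By Lemma~\ref{l:cablestab}, both $\gamma(V)$ and $\lambda(V)_\gamma$ are stabilizations of $\L_\gamma$.

In homology we have $\gamma=p\lambda+r\mu$ with $r=q-p\ell\geq1$. Lemma~\ref{l:heights} and~\eqref{e:cabledata} give
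\[
n_\pm(\gamma(V))-n_\pm(\lambda(V)_\gamma)=r\,n_\pm(\mu(V)),
\]
where $\mu(V)$ is either of the two meridians. The first heights of $\gamma(V)$ and $\lambda(V)_\gamma$ agree, by the choice of $\lambda$. Their second heights are $\eta_j(V)$ and $\eta_{j'}(V)$, where $j$ and $j'$ are ends of the same arc. So they are either equal or the two heights of a meridian. The meridian is an unknot, and~\eqref{e:unknotineq} gives
\[
r\,n_\pm(\mu(V))\geq d_\pm\bigl(\eta_j(V),\eta_{j'}(V)\bigr).
\]
The statement follows from Corollary~\ref{c:compare}.
\end{proof}

\begin{lem}\label{l:annulus}
Suppose that a knot $K$ has type $\gamma$ on the boundaries of two graded solid tori $V$ and $V'$. Then $V$ is isotopic to $V'$ through invariant solid tori with $K$ on their boundary.
\end{lem}

\begin{proof}
Let $M$ be the exterior of a thin invariant neighborhood of $K$. The annuli $A=\del V\cap M$ and $A'=\del V'\cap M$ are cabling annuli, so they are ordinarily isotopic. Arrange equivariantly that they are transverse and that $A\cap A'$ misses $F\cup\del M$.

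Isotopic incompressible surfaces in general position cobound a product region~\cite[Proposition~5.4]{Wa68}. Thus some component of $A'\setminus A$ is parallel to a piece of $A$, across a ball or solid torus $Z$ whose interior misses $A$. Since $\tau$ preserves the sides of both annuli, either $Z\cap\tau Z=\emptyset$ or $Z=\tau Z$. In the second case $Z$ is an equivariant product by~\cite[Theorem~8.1]{MS86}. In either case we can push $A$ equivariantly across $Z\cup\tau Z$. This reduces the number of intersection circles or, if there are none, takes $A$ to $A'$.

The resulting isotopy extends over the neighborhood of $K$ and takes $\del V$ to $\del V'$. It takes $V$ to $V'$ because the other side is a solid torus only when $J$ is trivial, and then $K$ winds $q>p$ times around it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:precise}]
Let $\K$ be a graded representative of the cable with data $\bx$. It lies on the boundary of a graded solid torus $V$ which induces its grading. Its twisting relative to $\del V$ is negative. Otherwise an ordinary stabilization of $\K$ would lie, with twisting $-1$, on an ordinary convex torus isotopic to $\del V$. This is impossible, since $c_\gamma>p$ for all such tori by (F5). So by Remark~\ref{r:nodal} we may take $V$ convex. By Lemmas~\ref{l:bigon} and~\ref{l:key},
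\[
\lambda(V)\in\PP(\bx)\qquad\text{and}\qquad \K=\lambda(V)_\gamma[\bx].
\]
This proves surjectivity.

Let $\Theta(V)$ be the component of $\lambda(V)$ in $\PP(\bx)$. It does not depend on which grading of $V$ inducing that of $\K$ is used, because $\lambda(V)$ shares a height with the destabilization $\gamma(V)$ of $\K$. We show in three steps that $\Theta(V)$ depends only on $\K$. In these steps, the solid tori to which $\Theta$ is applied have $\K$ on their boundary.

\smallskip
\noindent\textbf{Nested solid tori.} Suppose that $V\subset V^+$ are convex, and concentric after $\del V$ is pushed slightly inwards. By Proposition~\ref{p:descent}, $\lambda(V)$ is a stabilization of $\lambda(V_*)$ for some standard $V_*\subset V$. Applying the proposition to $V_*\subset V^+$, we find a common destabilization of $\lambda(V_*)$ and $\lambda(V^+)$. Since $\PP(\bx)$ is closed under destabilization, $\Theta(V)=\Theta(V^+)$.

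\smallskip
\noindent\textbf{Isotopies fixed near $\K$.} Suppose that $V$ and $V'$ are convex and nodal, and isotopic relative to a neighborhood of $\K$. Choose $V=V_0,\dots,V_n=V'$ along the isotopy so that each $\del V_{i+1}$ is the graph of a function $f_i$ over $\del V_i$, in an invariant tubular neighborhood. Let $A$ be an invariant trapped annulus in the interior of the common part of the boundaries. Choose an invariant function on $\del V_i$ which vanishes on $A$ and is larger than $\max(0,f_i)$ elsewhere. Its graph bounds a solid torus $V_i^+\supset V_i\cup V_{i+1}$, and meets their boundaries only along $A$.

By Remark~\ref{r:nodal}, all the new solid tori can be made convex by $C^0$-small isotopies supported off $A$. These preserve the inclusions. The previous step gives $\Theta(V_i)=\Theta(V_i^+)=\Theta(V_{i+1})$.

\smallskip
\noindent\textbf{General isotopies.} We can now define $\Theta(V)$ for any nodal $V$ as $\Theta(\widehat V)$, where $\widehat V$ is convex and isotopic to $V$ relative to a neighborhood of $\K$. This function is locally constant along paths of nodal solid tori. Indeed, a small ambient isotopy preserving $\K$ keeps $\del\widehat V$ transverse to its contact vector field, and so does not change $\lambda(\widehat V)$.

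By Remark~\ref{r:nodal}, any convex solid torus can be made nodal without changing $\Theta$. By Lemma~\ref{l:annulus}, any two nodal ones are joined by a path. Being nodal is a condition on the angle between the boundary and $\xi$ along a half of $\K$: it has to cross each multiple of $\pi$ upwards and slowly. Angle functions with given values at the ends form a convex set, and the nodal ones form a path-connected subset. So we can twist about $\K$ to make the whole path nodal. Hence $\Theta$ depends only on $\K$. By contact isotopy extension, it depends only on the graded equivalence class of $\K$.

\smallskip
Finally, let $\K=\L_\gamma[\bx]$. By Lemma~\ref{l:bigon}(2), $\K$ lies on a graph over $\del N(\L)$. This graph bounds a convex solid torus $V$ with $\lambda(V)=\L$. So $\Theta$ is a left inverse of the map in the statement, which is therefore injective.
\end{proof}

Parts (1)--(3) of Theorem~\ref{t:cable} are contained in Theorem~\ref{t:precise} and Lemma~\ref{l:cablestab}. If $\bx$ corresponds to the largest Thurston-Bennequin number of the cable, then $\PP(\bx)$ consists of representatives of $J$ with largest Thurston-Bennequin number, and no two of them are joined. This gives the last assertion of Theorem~\ref{t:cable}.

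\section{The proof of Theorem~\ref{t:alg}}\label{s:alg}

An algebraic knot is obtained from the unknot by successive $(p_i,q_i)$-cablings, $i=1,\dots,r$, with
\[
p_i\geq2,\qquad q_1>p_1,\qquad q_{i+1}>p_{i+1}p_iq_i,
\]
and its multiplicity is $p_1\cdots p_r$ (see~\cite{EN85}). The genera $g_i$ of the successive knots satisfy $g_0=0$ and
\begin{equation}\label{e:genus}
2g_i-1=p_iq_i-q_i+p_i(2g_{i-1}-1).
\end{equation}
We have $q_i/p_i>2g_{i-1}+1$ for all $i$. This is clear for $i=1$, and if it holds for $i$ then~\eqref{e:genus} gives $2g_i+1<p_iq_i<q_{i+1}/p_{i+1}$. By Bennequin's inequality $\overline{\tb}\leq2g-1$, each cabling satisfies the hypothesis of Theorem~\ref{t:cable}.

Moreover, each cabling can be taken equivariant. By~\cite[Theorems~8.6 and~2.2]{MS86}, the Seifert piece of the knot exterior adjacent to the boundary can be chosen invariant, with an invariant fibration. Its base is an annulus with one cone point, or a disc with two cone points of different orders. Since $\tau$ acts as $-1$ on the homology of the boundary torus, it reverses the fibers and acts on the base as a reflection. An invariant arc in the base cuts off the cone point of order $p_r$. The annulus over this arc extends to an invariant torus containing the knot. This torus bounds a tubular neighborhood of the singular fiber, which is a strongly invertible companion.

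It therefore suffices to prove the following assertion by induction on $r$.
\begin{itemize}
\item[$(\ast_\nu)$] There is a reference $\Rf$ with $\tb=2g-1$ and $\rot=0$ such that every graded representative is a stabilization of some $\Rf^m$. Moreover, $\Rf^m[\bx]=\Rf^{m'}[\bx]$ if and only if $m$ and $m'$ lie in the same component of $G_\nu(\bx)$.
\end{itemize}
Section~\ref{s:unknot} proves $(\ast_1)$ for the unknot. Assume $(\ast_\nu)$ for $J$. We prove $(\ast_{p\nu})$ for its cable of type $\gamma$, with reference $\Rf_\gamma$. By~\eqref{e:genus} this reference has the required classical invariants, and by~\eqref{e:cabledata} we have $(\Rf^m)_\gamma=(\Rf_\gamma)^m$.

Every vertex of $\PP(\bx)$ is a stabilization of some $\Rf^m$, and $\Rf^m\in\PP(\bx)$ exactly when $\bo_m\to\bx$. Adjacent vertices of $\PP(\bx)$ are stabilizations of a common $\Rf^m$. So the components of $\PP(\bx)$ are the classes of vertices of $G_{p\nu}(\bx)$ under the equivalence relation generated by
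\[
m\sim m'\quad\text{if}\quad \Rf^m[\by]=\Rf^{m'}[\by]\ \text{ for some }\by\text{ with }\by_\gamma\to\bx.
\]
By $(\ast_\nu)$ and Lemma~\ref{l:edge}, the same relation is generated by the unit intervals $e$ such that $\by_\gamma\to\bx$ for some $\by\in Y_\nu(e)$.

The map $\by\mapsto\by_\gamma$ sends $Y_\nu(e)$ onto $Y_{p\nu}(e)$. Indeed, if $p$ is odd then $i_0\neq i_1$, so the heights are at most exchanged. If $p$ is even then $i_0=i_1$, and $k_{i_0}$ takes both values in $\del e$. By Lemma~\ref{l:edge}, the generating intervals are precisely the edges of $G_{p\nu}(\bx)$. Theorem~\ref{t:precise} now gives $(\ast_{p\nu})$. Setting $k_0=0$ yields Theorem~\ref{t:alg}. \qed

\begin{proof}[Proof of Corollary~\ref{c:nonsimple}]
(1) The knots in question are $\Rf^m[\bx]$ for $0\leq m\leq k$, where
\[
\bx=(0,k,d_+(0,k),d_-(0,k)).
\]
A unit interval $e\subset[0,k]$ of sign $\ep$ satisfies $d_\ep(e,0)+d_\ep(e,k)=n_\ep-1$. Since $\nu\geq2$, it is not an edge, so the knots are pairwise inequivalent. They have the same data, and they are Legendrian isotopic because the knot type is Legendrian simple.

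(2) If $n_++n_-=k<\nu$, then $G_\nu(\bx)$ has no edges. So each class has exactly one grading for which it is a stabilization of $\Rf^0$. The classes therefore correspond to the quadruples with $\bo_0\to\bx$ and $n_++n_-=k$. Their number is the coefficient of $t^k$ in
\[
\Bigl(\frac{1+t}{1-t}\Bigr)^2\frac1{(1-t^2)^2}=\frac1{(1-t)^4}.
\]
If $k=\nu$, the graph has an edge $e$ only when $\bx\in Y_\nu(e)$, and then $e$ is its only edge. Up to a shift of the grading there are two such quadruples, so the count drops by two.
\end{proof}

\section{Examples and a conjecture}\label{s:ex}

We end with two illustrations of the results and an open problem.

Fix a strongly invertible right-handed trefoil. By Corollary~\ref{c:nonsimple} it has $1$, $4$ and $8$ classes of representatives with $\tb=1$, $0$ and $-1$, respectively. The corresponding numbers of unoriented Legendrian trefoils are $1$, $1$ and $2$~\cite{EH01}. The four classes with $\tb=0$ are the $S$- and $T$-stabilizations at the two fixed points. For $\U$, on the other hand, the choice of the fixed point does not matter. Thus the two unknots with $\tb=-2$ distinguished in~\cite{CL} are the only ones.

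In the ordinary theory, a sufficiently positive Legendrian cable determines an underlying Legendrian companion~\cite{CEM}. This fails equivariantly. The unknots with data $(0,2,1,1)$ and $(0,-2,1,1)$ are inequivalent stabilizations of $\U^0$. For a type with $p=2$ and $i_0=i_1=0$, both of their standard cables equal $(\U^0)_\gamma[(0,0,2,2)]$.

Our arguments require the slope of the cable to exceed all dividing slopes, so they do not cover negative torus knots. Nevertheless, we expect the failure of simplicity to be general.

\begin{con}
Every non-trivial prime strongly invertible knot has inequivalent representatives with the same Thurston-Bennequin, rotation and winding numbers.
\end{con}

\begin{thebibliography}{99}

\bibitem{CEM} A.~Chakraborty, J.~B.~Etnyre and H.~Min, \emph{Cabling Legendrian and transverse knots}, arXiv:2012.12148.

\bibitem{Co97} V.~Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 659--663.

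\bibitem{CL} C.~Collari and P.~Lisca, \emph{Strongly invertible Legendrian links}, arXiv:2311.07974.

\bibitem{EN85} D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton University Press, 1985.

\bibitem{El92} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem{EF09} Y.~Eliashberg and M.~Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. \textbf{7} (2009), 77--127.

\bibitem{EH01} J.~B.~Etnyre and K.~Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. \textbf{1} (2001), 63--120.

\bibitem{EH05} J.~B.~Etnyre and K.~Honda, \emph{Cabling and transverse simplicity}, Ann. of Math. \textbf{162} (2005), 1305--1333.

\bibitem{Fr} G.~Framba, \emph{Equivariant grid homology for strongly invertible knots}, arXiv:2607.04477.

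\bibitem{Ge08} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{Gi91} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem{Ho00} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem{Ma77} Y.~Marumoto, \emph{Relations between some conjectures in knot theory}, Math. Sem. Notes Kobe Univ. \textbf{5} (1977), 377--388.

\bibitem{MS86} W.~H.~Meeks III and P.~Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. \textbf{86} (1986), 287--346.

\bibitem{OO} S.~Onaran and F.~\"Ozt\"urk, \emph{Real tight contact structures on lens spaces and surface singularities}, arXiv:2104.06241.

\bibitem{OS} F.~\"Ozt\"urk and N.~Salepci, \emph{There is a unique real tight contact 3-ball}, arXiv:0912.5231.

\bibitem{To} M.~Torresani, \emph{Classification of anti-invariant tight contact structures on various 3-manifolds}, arXiv:2601.14040.

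\bibitem{Wa68} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
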